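\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\bar\lambda}
\newcommand{\ex}{\operatorname{ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Sums of dilates of dense sets modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest possible size of $\lambda_1\cdot A+\dots+\lambda_k\cdot A$, where the $\lambda_i$ are fixed nonzero integers and $A\subset\Z/p\Z$ has a given density, as $p\to\infty$. Fiz Pontiveros asked for this minimum at all densities. We answer his question for almost all coefficient vectors with entries bounded by $L$, provided that $k\ge C\log L$: intervals are asymptotically optimal at every density. This range of $k$ is best possible up to a factor $O(\log\log L)$. The result follows from an explicit Diophantine criterion. It also gives the maximal density of a set modulo $p$ with no solution to a typical linear equation in this range.
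\end{abstract}

\maketitle

\section{Introduction}

The Cauchy--Davenport theorem says that intervals minimize the size of a sumset modulo a prime. In this paper we ask whether this remains true when the summands are different dilates of one set.

Let $\bl=(\lambda_1,\dots,\lambda_k)$ be a vector of nonzero integers. Throughout we write
\[
W=\sum_{i=1}^k|\lambda_i|,\qquad \Lambda=\max_i|\lambda_i|,\qquad
\bl(A)=\lambda_1\cdot A+\dots+\lambda_k\cdot A,
\]
where $\lambda\cdot A=\{\lambda a:a\in A\}$. For $0<\alpha\le1$ define
\[
\ex(\bl,\alpha)=\liminf_{p\to\infty}\ \min\Big\{\frac{|\bl(A)|}{p}:\ A\subset\Z/p\Z,\ |A|\ge\alpha p\Big\},
\]
with $p$ running over the primes. Taking $A$ to be an interval shows that $\ex(\bl,\alpha)\le\min(1,W\alpha)$.

In the integers, intervals are asymptotically optimal whenever $\gcd(\lambda_1,\dots,\lambda_k)=1$. Bukh \cite{Bukh} proved that $|\bl(A)|\ge W|A|-o(|A|)$, and Shakan \cite{Shakan} reduced the error to a constant. Plagne \cite{Plagne} conjectured the modular analogue for $\bl=(1,t)$. Fiz Pontiveros \cite{FP} showed that Bukh's bound does hold in $\Z/p\Z$ below a very small density depending on $\bl$. He also disproved Plagne's conjecture, by finding sets of density close to $1/2$ for which $A+t\cdot A$ misses a positive proportion of the group. He then asked for the minimum at all densities \cite[Question 1]{FP}; the normalization above is that of Conlon and Lim \cite{CL}, who estimated it for $\bl=(1,t)$ as $t\to\infty$. To our knowledge the question had not been answered for any coprime vector having an entry other than $\pm1$.

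\begin{definition}
We call $\bl$ a \emph{Cauchy--Davenport vector} if for every $\eps>0$, every sufficiently large prime $p$ and every nonempty $A\subset\Z/p\Z$,
\begin{equation}\label{eq:CD}
|\bl(A)|\ge\min\big(p,\ W|A|-\eps p\big).
\end{equation}
\end{definition}

For such a vector $\ex(\bl,\alpha)=\min(1,W\alpha)$ for all $\alpha$. Our first result is that this is the typical behaviour as soon as there are logarithmically many summands.

\begin{theorem}\label{thm:random}
There are absolute constants $C,c>0$ with the following property. Let $\lambda_1,\dots,\lambda_k$ be chosen independently and uniformly from $\{\pm1,\dots,\pm L\}$.
\begin{enumerate}
\item If $k\ge C\log(2L)$, then $\bl$ is a Cauchy--Davenport vector with probability at least $1-e^{-ck}$.
\item If $\delta>0$ is fixed and $k\le(1-\delta)\log L/\log\log L$, then the probability that $\bl$ is a Cauchy--Davenport vector tends to $0$ as $L\to\infty$.
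\end{enumerate}
\end{theorem}

Inequality \eqref{eq:CD} gives $\bl(A)=\Z/p\Z$ once $|A|\ge(1+\eps)p/W$. So for a Cauchy--Davenport vector with $\sum\lambda_i\ne0$, the largest subset of $\Z/p\Z$ with no solution to
\[
\lambda_1x_1+\dots+\lambda_kx_k=0
\]
has size $(1/W+o(1))p$, which is attained by a suitably translated interval. Candela and Sisask \cite{CS} proved that the limiting density in this problem exists, but few of its values are known. Fiz Pontiveros conjectured that sets of density $1/k-\eps$ can always have $\bl(A)\neq\Z/p\Z$ \cite[Conjecture 1]{FP}. A small failure of this can be read off from \cite{CdR}. By Theorem \ref{thm:random}, the true threshold is typically of order $1/(kL)$.

The main result of the paper is a deterministic criterion. We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:hyp}
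\sum_{i=1}^k\|\lambda_i\theta\|^2\ge1000\log(2W)\qquad\text{for all $\theta\in\R$ with }\|\theta\|\ge\frac1{12\Lambda}.
\end{equation}
Then $\bl$ is a Cauchy--Davenport vector.
\end{theorem}

Conditions of this shape are familiar from Littlewood--Offord theory \cite{Halasz,RV}. Some such condition is needed here, since otherwise two intervals do better than one.

\begin{proposition}\label{prop:two}
If $\sum_i\|\lambda_i\theta\|<1/2$ for some $\theta$ with $\|\theta\|\ge1/(2W)$, then $\bl$ is not a Cauchy--Davenport vector. Such a $\theta$ exists whenever $W>2^kk!$.
\end{proposition}

The method also handles some explicit families that do not satisfy \eqref{eq:hyp}.

\begin{theorem}\label{thm:units}\leavevmode
\begin{enumerate}
\item If at least $24\Lambda$ entries of $\bl$ are $\pm1$, then $\bl$ is a Cauchy--Davenport vector.
\item Let $m$ be an integer with $|m|\ge2$ and let $\eps>0$. For all sufficiently large primes $p$ and all nonempty $A\subset\Z/p\Z$ we have $|A+A+m\cdot A|\ge\min(p,4|A|-\eps p)$. In particular, $(1,1,2)$ and $(1,1,-2)$ are Cauchy--Davenport vectors.
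\end{enumerate}
\end{theorem}

Part (1) is sharp up to the constant $24$: Proposition \ref{prop:two} with $\theta=1/m$ applies to the vector consisting of $h$ ones and one entry $m>2h$. Part (2) shows that, for fixed $m\ge3$, a subset of $\Z/p\Z$ with no solution to $x+y=mz$ has density at most $1/4+o(1)$. The previous bounds were $1/3.0001$, due to Candela and de Roton \cite{CdR}, and $1/3.1955$, due to Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite{CGG}.

We do not determine $\ex(\bl,\alpha)$ for every vector. Short vectors such as $(1,2)$ and $(1,1,-3)$ remain open, as does the exact density for $x+y=mz$ (see \cite{HO}).

\subsection*{Organization of the paper}
In Section \ref{sec:random} we deduce Theorem \ref{thm:random} from Theorem \ref{thm:main} and Proposition \ref{prop:two}. The latter is proved in Section \ref{sec:two}. Section \ref{sec:outline} reduces Theorem \ref{thm:main} to three propositions, which are proved in Sections \ref{sec:transfer}--\ref{sec:good}. The first moves the problem to the circle, the second uses the finite subgroups of the circle to reduce it to a covering problem in cyclic groups, and the third solves that problem. Section \ref{sec:units} contains the proof of Theorem \ref{thm:units}.

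\section{Proof of Theorem \ref{thm:random}}\label{sec:random}

For $R\subset\{1,\dots,k\}$ put
\[
W(R)=\sum_{i\in R}|\lambda_i|,\qquad \rho_R(\theta)=\Big(\sum_{i\in R}\|\lambda_i\theta\|^2\Big)^{1/2},
\]
and write $\rho$ when $R$ is the whole index set. By the triangle inequality,
\begin{equation}\label{eq:lip}
|\rho_R(\theta)-\rho_R(\theta')|\le W|\theta-\theta'|.
\end{equation}

\begin{lemma}\label{lem:mean}
If $\|\theta\|\ge1/(12L)$, then $\frac1L\sum_{j=1}^L\|j\theta\|\ge1/36$.
\end{lemma}

\begin{proof}
Let $j_0$ be the least positive integer with $j_0\|\theta\|\ge1/12$. Then $j_0\le L$, and either $j_0=1$ or $j_0\|\theta\|<1/6$. In both cases $\|j_0\theta\|\ge1/12$. Now sum the inequality $\|j\theta\|+\|(j-j_0)\theta\|\ge1/12$ over $1\le j\le L$. Each of $1,\dots,L$ occurs at most twice as a value of $|j-j_0|$, so $3\sum_j\|j\theta\|\ge L/12$.
\end{proof}

For part (1), choose at most $kL$ points of the interval $[1/(12L),1-1/(12L)]$ so that every point of the interval is within $1/(kL)$ of one of them. At each chosen point $\E\|\lambda_i\theta\|^2\ge36^{-2}$, by Lemma \ref{lem:mean}. By Hoeffding's inequality there is an absolute $c_0>0$ such that, with probability at least $1-kLe^{-c_0k}$, we have $\rho(\theta)^2\ge k/2592$ at all chosen points. Since $W\le kL$, \eqref{eq:lip} then gives
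\[
\rho(\theta)\ge\sqrt{k/2592}-1\qquad\text{whenever }\|\theta\|\ge1/(12L).
\]
If $C$ is large and $k\ge C\log(2L)$, the right side is at least $\sqrt{1000\log(2kL)}$, and $kLe^{-c_0k}\le e^{-c_0k/2}$. As $\Lambda\le L$, condition \eqref{eq:hyp} holds, and Theorem \ref{thm:main} applies.

In part (2) we have $2^kk!\le(2k)^k\le L^{1-\delta+o(1)}$. Hence $W\ge|\lambda_1|>2^kk!$ with probability $1-o(1)$, and Proposition \ref{prop:two} applies. \qed

\section{The construction in Proposition \ref{prop:two}}\label{sec:two}

We write $\T=\R/\Z$, and $\mu$ for the Haar probability measure on any compact group.

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $\ell=1/(2W)$ and $A=[0,\ell]\cup[\theta,\theta+\ell]\subset\T$. Since $\|\theta\|\ge\ell$, we have $\mu(A)=1/W$. The set $\lambda_i\cdot A$ lies in an arc of length $|\lambda_i|\ell+\|\lambda_i\theta\|$. So $\bl(A)$ lies in an arc of length
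\[
\sigma=\frac12+\sum_i\|\lambda_i\theta\|<1.
\]
The set $A_p=\{x\in\Z/p\Z:x/p\in A\}$ therefore has $p/W+O(1)$ elements, while $|\bl(A_p)|\le\sigma p+1$. This violates \eqref{eq:CD} for small $\eps$.

For the last assertion, let $E_t=\{x\in\T:\sum_i\|\lambda_ix-t_i\|<1/4\}$ for $t\in\T^k$. The average of $\mu(E_t)$ over $t$ is the volume of an $\ell^1$ ball of radius $1/4$, which is $1/(2^kk!)$. If $W>2^kk!$, then some $E_t$ has measure greater than $1/W$. It contains two points at distance at least $1/(2W)$, and we take $\theta$ to be their difference.
\end{proof}

\section{Proof outline of Theorem \ref{thm:main}}\label{sec:outline}

The first step is to replace $\Z/p\Z$ by the circle.

\begin{proposition}\label{prop:transfer}
Let $k\ge3$, $\gcd(\lambda_1,\dots,\lambda_k)=1$ and $\kappa>0$. Suppose that $\mu(\bl(A))\ge\min(1,\kappa\mu(A))$ for every nonempty compact $A\subset\T$. Then for every $\eps>0$, every sufficiently large prime $p$ and every nonempty $A\subset\Z/p\Z$,
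\[
|\bl(A)|\ge\min(p,\kappa|A|-\eps p).
\]
\end{proposition}

Unlike $\Z/p\Z$, the circle has finite subgroups, and they explain the difficulty of the problem. A set $A\subset\T$ satisfies $\mu(\lambda\cdot A)=|\lambda|\mu(A)$ unless it contains two points whose difference is killed by $\lambda$. We will spend a small part of the sum on filling out cosets of a finite subgroup, and then work in the quotient, where the other summands are large. The following definition says what we need from that part.

\begin{definition}\label{def:good}
A nonempty set $R\subset\{1,\dots,k\}$ is \emph{good} if the following hold for every $M\ge1$.
\begin{itemize}
\item[(G1)] If $F\subset\Z/M\Z$ and $|F|\ge M/(2\Lambda)$, then $\sum_{i\in R}\lambda_i\cdot F$ contains a coset of a subgroup of order at least $\frac34|F|$.
\item[(G2)] If $F_i\subset\Z/M\Z$ and $|F_i|>2M/3$ for each $i\in R$, then $\sum_{i\in R}\lambda_i\cdot F_i=\Z/M\Z$.
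\end{itemize}
\end{definition}

\begin{proposition}\label{prop:circle}
Suppose that there are disjoint good sets $R_1,R_2$ with $W(R_1\cup R_2)\le W/3$. Then $\mu(\bl(A))\ge\min(1,W\mu(A))$ for every nonempty compact $A\subset\T$.
\end{proposition}

\begin{proposition}\label{prop:good}
If \eqref{eq:hyp} holds, then there are disjoint good sets $R_1,R_2$ with $W(R_1\cup R_2)\le W/3$.
\end{proposition}

Condition \eqref{eq:hyp} forces $k\ge3$, as each term is at most $1/4$. It also forces the $\lambda_i$ to be coprime, as one sees by taking $\theta=1/d$ for a common divisor $d\ge2$. Theorem \ref{thm:main} thus follows from the three propositions, with $\kappa=W$.

\section{Passing from $\Z/p\Z$ to the circle}\label{sec:transfer}

In this section we prove Proposition \ref{prop:transfer}. For solution-free sets this transference is due to Candela and Sisask \cite{CS}. We need a version for the size of the sumset, which we obtain from a Fourier-analytic limit of the kind introduced by Szegedy \cite{Szegedy}. We write $e(x)=e^{2\pi ix}$, and $\hat\phi(r)=\E_x\phi(x)e(-rx/p)$ for a function $\phi$ on $\Z/p\Z$.

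Suppose that the conclusion fails for some $\eps>0$. Then there are primes $p_n\to\infty$ and sets $A_n\subset\Z/p_n\Z$ such that $S_n=\bl(A_n)$ omits some point $t_n$ and $|S_n|<\kappa|A_n|-\eps p_n$. All limits in $n$ are taken along a fixed nonprincipal ultrafilter. Put $\alpha=\lim|A_n|/p_n$ and $\sigma=\lim|S_n|/p_n$, so that
\begin{equation}\label{eq:contra}
\sigma\le\kappa\alpha-\eps.
\end{equation}

\subsection{The limit group}
The ultraproduct of the groups $\Z/p_n\Z$ is a vector space over $\Q$. For an element $\xi=(\xi_n)$ of it, let
\[
a(\xi)=\lim\widehat{1_{A_n}}(\xi_n),\qquad b(\xi)=\lim\widehat{1_{S_n^c}}(\xi_n).
\]
By Parseval's identity $\sum|a(\xi)|^2\le1$ and $\sum|b(\xi)|^2\le1$. So the $\Q$-span $\Gamma$ of the supports of $a$ and $b$ is countable. Let $G$ be the compact dual group of $\Gamma$. Multiplication by any nonzero integer is a measure-preserving automorphism of $G$.

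Let $f,g\in L^2(G)$ be Borel functions with Fourier coefficients $a,b$. Given a trigonometric polynomial $P=\sum c_\xi\xi$ on $G$, put $P_n(x)=\sum c_\xi e(\xi_nx/p_n)$. Then $\int f|P|^2=\lim\E\,1_{A_n}|P_n|^2$, which lies between $0$ and $\int|P|^2$. Hence we may take $0\le f\le1$, and likewise $0\le g\le1$. Also $\int f=\alpha$ and $\int g=1-\sigma$.

Define a continuous function on $G$ by
\begin{equation}\label{eq:u}
u(t)=\int f(y_1)\cdots f(y_{k-1})\,f\Big(\lambda_k^{-1}\Big(t-\sum_{i<k}\lambda_iy_i\Big)\Big)\,d\mu(y_1)\cdots d\mu(y_{k-1}),
\end{equation}
so that $\hat u(\xi)=\prod_ia(\lambda_i\xi)$. Let $U=\{u>0\}$.

\begin{lemma}\label{lem:U}
We have $U\ne G$ and $\mu(U)\le\sigma$.
\end{lemma}

\begin{proof}
Define $u_n$ on $\Z/p_n\Z$ from $1_{A_n}$ as in \eqref{eq:u}. It is supported on $S_n$, and $\hat u_n(r)=\prod_i\widehat{1_{A_n}}(\lambda_ir)$. We claim that if $w_n$ are functions on $\Z/p_n\Z$ bounded by $1$, and $w(\xi)=\lim w_n(\xi_n)$, then
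\begin{equation}\label{eq:swap}
\lim\sum_rw_n(r)\hat u_n(r)=\sum_{\xi\in\Gamma}w(\xi)\hat u(\xi).
\end{equation}
Fix $\delta>0$. At most $\delta^{-2}$ frequencies $r$ satisfy $|\widehat{1_{A_n}}(\lambda_1r)|\ge\delta$. Along the ultrafilter they define a finite set $\Xi\subset\Gamma$, which contains every $\xi$ with $|a(\lambda_1\xi)|>\delta$. Their contribution converges to the sum over $\Xi$. The remaining terms contribute at most $\delta$ on each side, by Cauchy--Schwarz and Parseval applied to the factors with $i=2,3$. This proves \eqref{eq:swap}.

Take $w_n(r)=e(rt_n/p_n)$. Then $w$ is a character of $\Gamma$, that is, a point $t\in G$, and \eqref{eq:swap} gives $u(t)=\lim u_n(t_n)=0$. Next take $w_n$ to be the complex conjugate of $\widehat{1_{S_n^c}}$. This gives $\int ug=0$. So $g$ vanishes almost everywhere on $U$, and $1-\sigma\le1-\mu(U)$.
\end{proof}

\begin{lemma}\label{lem:open}
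For every $\delta>0$ there is an open set $D\subset G$ with $\mu(D)>\alpha-\delta$ and $\bl(D)\subset U$.
\end{lemma}

\begin{proof}
The set $E=\{f>0\}$ has measure at least $\alpha$. Let $h_1,\dots,h_{k-1}$ be independent and uniform on a small open neighbourhood of $0$, and let $h_k=-\lambda_k^{-1}\sum_{i<k}\lambda_ih_i$. Each $h_i$ has a bounded density, so $\phi_i(x)=\PP(x+h_i\in E)$ is continuous. As the neighbourhood shrinks, $\phi_i\to1_E$ in $L^1$. Hence the open set
\[
D=\{x:\phi_i(x)>1-1/k\text{ for all }i\}
\]
has measure greater than $\alpha-\delta$ if the neighbourhood is small enough.

Let $x_1,\dots,x_k\in D$ and $t=\sum\lambda_ix_i$. The points $y_i=x_i+h_i$ satisfy $\sum\lambda_iy_i=t$, and with positive probability they all lie in $E$. Since $(y_1,\dots,y_{k-1})$ has a density, the integrand in \eqref{eq:u} is positive on a set of positive measure. So $t\in U$.
\end{proof}

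\subsection{Descending to the circle}
Fix $0<\delta<\alpha$ and take $D$ as in Lemma \ref{lem:open}. The topology of $G$ is generated by its characters, and every finitely generated subgroup of $\Gamma$ is free. So, by covering a large compact subset of $D$, we find a surjective homomorphism $\pi:G\to\T^d$ and a finite union of closed boxes $Q\subset\T^d$ with
\[
\pi^{-1}(Q)\subset D,\qquad \mu(Q)>\alpha-\delta.
\]
The set $Q'=\bl(Q)$ is again a finite union of closed boxes. Since the $\lambda_i$ are coprime, $\bl(\ker\pi)=\ker\pi$, and therefore
\[
\pi^{-1}(Q')=\bl(\pi^{-1}(Q))\subset U.
\]
By Lemma \ref{lem:U}, $\mu(Q')\le\sigma$. Moreover $Q'$ is a proper closed subset of $\T^d$, so $\mu(Q')<1$.

For a positive integer $T$ let $\iota:\T\to\T^d$ be the homomorphism $\iota(x)=(x,Tx,\dots,T^{d-1}x)$. The set $A=\iota^{-1}(Q)$ is compact and $\bl(A)\subset\iota^{-1}(Q')$. As $T\to\infty$ the image of Haar measure under $\iota$ converges weakly to Haar measure on $\T^d$. Thus $\mu(A)\to\mu(Q)$ and $\mu(\iota^{-1}(Q'))\to\mu(Q')$. The hypothesis of the proposition now gives $\min(1,\kappa\mu(Q))\le\mu(Q')<1$. Hence $\kappa(\alpha-\delta)\le\sigma$, which contradicts \eqref{eq:contra} for small $\delta$. \qed

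\section{Sums of dilates on the circle}\label{sec:circle}

In this section we prove Proposition \ref{prop:circle}. We use Raikov's inequality \cite{Raikov}: for nonempty compact sets $X_1,\dots,X_r\subset\T$,
\begin{equation}\label{eq:raikov}
\mu(X_1+\dots+X_r)\ge\min\big(1,\mu(X_1)+\dots+\mu(X_r)\big).
\end{equation}
Let $H_M$ be the subgroup of $\T$ of order $M$, and let $M^{-1}X$ denote the preimage of $X$ under multiplication by $M$. Then $\mu(M^{-1}X)=\mu(X)$ and $\mu(X+H_M)=\mu(M\cdot X)$. For a compact set $A$, the set of $y$ with $|A\cap M^{-1}\{y\}|\ge j$ is compact for every $j$, and
\begin{equation}\label{eq:fibre}
\mu(A)=\frac1M\int_{M\cdot A}|A\cap M^{-1}\{y\}|\,d\mu(y).
\end{equation}

Let $A\subset\T$ be compact, with $\alpha=\mu(A)$ and $S=\bl(A)$. We may assume that $\alpha>0$ and $S\ne\T$. For a set of indices $R$ write $S_R=\sum_{i\in R}\lambda_i\cdot A$. The compact set $S_{R_1}$ is not all of $\T$, so it misses an arc. We may therefore let $N$ be the \emph{largest} integer such that $S_{R_1}$ contains a coset of $H_N$.

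\begin{lemma}\label{lem:growth}
For every $M\ge1$ we have $\mu(M\cdot A)\ge\alpha\min\big(\frac{3M}{4N},2\Lambda\big)$.
\end{lemma}

\begin{proof}
Write the intersection of $A$ with a coset of $H_M$ as $x+F$, where $F\subset H_M$. If $|F|\ge M/(2\Lambda)$, then by (G1) the set $S_{R_1}$ contains a coset of a subgroup of order at least $\frac34|F|$. So $|F|\le4N/3$ by the choice of $N$. In all cases $|F|\le\max(4N/3,M/(2\Lambda))$, and the lemma follows from \eqref{eq:fibre}.
\end{proof}

Put $B=N\cdot A$. We distinguish two cases.

\subsection*{Case 1: two distinct points of $B$ differ by an element of order $q\le\Lambda$}
Then $B$ contains a translate of a two-element set $F\subset H_q$, and $|F|\ge q/(2\Lambda)$. By (G1) for $R_2$, the set $N\cdot S_{R_2}=\sum_{i\in R_2}\lambda_i\cdot B$ contains a coset of $H_d$ for some $d\ge2$. Equivalently, $S_{R_2}+H_N$ contains a coset of $H_{Nd}$. Hence so does $S_{R_1}+S_{R_2}$.

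Let $R_3$ be the set of remaining indices. We have shown that $S$ contains a translate of $S_{R_3}+H_{Nd}$. By Lemma \ref{lem:growth},
\[
\mu(Nd\lambda_i\cdot A)\ge\alpha\min\big(\tfrac34d|\lambda_i|,2\Lambda\big)\ge\tfrac32|\lambda_i|\alpha.
\]
Using \eqref{eq:raikov} and $W(R_3)\ge2W/3$, we get
\[
\mu(S)\ge\mu(Nd\cdot S_{R_3})\ge\min\big(1,\tfrac32W(R_3)\alpha\big)\ge\min(1,W\alpha).
\]

\subsection*{Case 2: there are no such points}
Now multiplication by each $\lambda_i$ is injective on $B$. So
\begin{equation}\label{eq:inj}
\mu(\lambda_i\cdot X)=|\lambda_i|\mu(X)\qquad\text{for every compact }X\subset B.
\end{equation}
Let $\beta=\mu(B)\ge\alpha$ and $W_1=W(R_1)\le W/3$. Let $B'$ be the set of $y\in B$ with $|A\cap N^{-1}\{y\}|>2N/3$. By \eqref{eq:fibre} we have $\alpha\le\mu(B')+\frac23(\beta-\mu(B'))$, that is,
\begin{equation}\label{eq:Bprime}
\mu(B')\ge3\alpha-2\beta.
\end{equation}

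Suppose first that $B'$ is empty, so that $\beta\ge3\alpha/2$. Since $S_{R_1}$ contains a coset of $H_N$, the set $S$ contains a translate of $N^{-1}(\sum_{i\notin R_1}\lambda_i\cdot B)$. By \eqref{eq:raikov} and \eqref{eq:inj},
\[
\mu(S)\ge\min\big(1,(W-W_1)\beta\big)\ge\min(1,W\alpha).
\]

Suppose now that $B'$ is nonempty. If $y_i\in B'$ for $i\in R_1$, then (G2) shows that $S_{R_1}$ contains the whole fibre $N^{-1}\{\sum_{i\in R_1}\lambda_iy_i\}$. Therefore
\[
S\supset N^{-1}\Big(\sum_{i\in R_1}\lambda_i\cdot B'+\sum_{i\notin R_1}\lambda_i\cdot B\Big).
\]
By \eqref{eq:raikov}, \eqref{eq:inj} and \eqref{eq:Bprime}, either $\mu(S)=1$ or
\[
\mu(S)\ge W_1(3\alpha-2\beta)+(W-W_1)\beta=W\alpha+(\beta-\alpha)(W-3W_1)\ge W\alpha.
\]
This completes the proof of Proposition \ref{prop:circle}. \qed

\section{Finding good sets of coefficients}\label{sec:good}

In this section we prove Proposition \ref{prop:good}. The main step is the next lemma. The bound \eqref{eq:halasz} in its proof follows the method of Hal\'asz \cite{Halasz}.

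\begin{lemma}\label{lem:good}
If $\rho_R(\theta)^2\ge17\log(2\Lambda)$ whenever $\|\theta\|\ge1/(12\Lambda)$, then $R$ is good.
\end{lemma}

\begin{proof}
Relabel so that $1,2\in R$, and put $R'=R\setminus\{1,2\}$ and $K=16\log(2\Lambda)$. Removing two indices lowers $\rho_R^2$ by at most $1/2<\log(2\Lambda)$. So
\begin{equation}\label{eq:K}
\sum_{i\in R'}\|\lambda_i\theta\|^2\ge K\qquad\text{whenever }\|\theta\|\ge1/(12\Lambda).
\end{equation}

For a nonempty set $F\subset\Z/M\Z$ write $\nu_F(\xi)=\E_{x\in F}\,e(\xi x/M)$. By Fourier inversion, $\sum_{i\in R}\lambda_i\cdot F_i=\Z/M\Z$ provided that
\begin{equation}\label{eq:cover}
\sum_{\xi\ne0}\prod_{i\in R}|\nu_{F_i}(\lambda_i\xi)|<1.
\end{equation}
The map $\xi\mapsto\lambda_i\xi$ is at most $\Lambda$-to-one. So if $|F_1|,|F_2|\ge M/(2\Lambda)$, then Cauchy--Schwarz and Parseval give
\begin{equation}\label{eq:parseval}
\sum_\xi|\nu_{F_1}(\lambda_1\xi)\,\nu_{F_2}(\lambda_2\xi)|\le2\Lambda^2.
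\end{equation}

\smallskip
\noindent\emph{Property (G2).} If $|F_i|>2M/3$ and $\eta\ne0$, then $|\nu_{F_i}(\eta)|\le(M-|F_i|)/|F_i|<1/2$. Let $\xi\ne0$ have order $q$. At least $4K$ indices $i\in R'$ satisfy $\lambda_i\xi\ne0$. For $q\le\Lambda$ this follows from \eqref{eq:K} with $\theta=1/q$. For $q>\Lambda$ every index qualifies, and $|R'|\ge4K$ by \eqref{eq:K}. By \eqref{eq:parseval}, the sum in \eqref{eq:cover} is at most $2\Lambda^2\cdot2^{-4K}<1$.

\smallskip
\noindent\emph{Property (G1).} Let $|F|\ge M/(2\Lambda)$ and put $\gamma=1/(8\log(2\Lambda))<1/2$. Among all cosets of all subgroups of $\Z/M\Z$, choose a coset $C$ maximizing $|F\cap C|/|C|^\gamma$, and let $j=M/|C|$. Comparing with the whole group gives
\[
\frac Mj\ge|F\cap C|\ge j^{-\gamma}|F|.
\]
Hence $j^{1-\gamma}\le2\Lambda$, so $j\le(2\Lambda)^2$ and $j^\gamma\le e^{1/4}<4/3$. It follows that $|C|\ge\frac34|F|$. Also $|F\cap C|/|C|\ge|F|/M\ge1/(2\Lambda)$.

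We translate $C$ to a subgroup, and replace $\Z/M\Z$ by this subgroup and $F$ by the translate of $F\cap C$. We still have $|F|\ge M/(2\Lambda)$. By the choice of $C$, any coset of a subgroup of index $q$ now contains at most $q^{-\gamma}|F|$ elements of $F$. It suffices to prove \eqref{eq:cover} with all $F_i=F$.

Let $\xi\ne0$ have order $q$. Let $x,x'$ be independent uniform elements of $F$, and put
\[
\theta=\frac{\xi(x-x')}M\in\tfrac1q\Z/\Z,\qquad P_\xi=\PP\big(\|\theta\|\ge1/(12\Lambda)\big).
\]
We have $1-|\nu_F(\lambda_i\xi)|^2=\E(1-\cos2\pi\lambda_i\theta)\ge8\,\E\|\lambda_i\theta\|^2$. Using $|z|\le\exp(-\frac12(1-|z|^2))$ and \eqref{eq:K}, we obtain
\begin{equation}\label{eq:halasz}
\prod_{i\in R'}|\nu_F(\lambda_i\xi)|\le\exp(-4KP_\xi).
\end{equation}

If $q\le12\Lambda$, then $\|\theta\|\ge1/(12\Lambda)$ as soon as $\theta\ne0$. Since $\gamma\log q\le1$, this gives
\[
P_\xi\ge1-q^{-\gamma}\ge\tfrac12\gamma\log q.
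\]
As $2K\gamma=4$, the product in \eqref{eq:halasz} is at most $q^{-4}$. There are at most $q$ frequencies of order $q$, so these frequencies contribute at most $\sum_{q\ge2}q^{-3}<1/4$ to \eqref{eq:cover}.

If $q>12\Lambda$, then for fixed $x'$ the number of $x\in\Z/M\Z$ with $\|\theta\|<1/(12\Lambda)$ is at most
\[
\Big(\frac q{6\Lambda}+1\Big)\frac Mq\le\frac M{4\Lambda}\le\frac{|F|}2.
\]
So $P_\xi\ge1/2$. By \eqref{eq:parseval} and \eqref{eq:halasz}, these frequencies contribute at most $2\Lambda^2e^{-2K}<1/4$. This proves \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Place each index independently in $R_1$ with probability $1/10$, in $R_2$ with probability $1/10$, and otherwise in neither. By Markov's inequality, $W(R_1\cup R_2)\le W/3$ with probability at least $2/5$.

Let $\ell=\log(2W)$. Choose at most $W$ points of $[1/(12\Lambda),1-1/(12\Lambda)]$ so that every point of this interval is within $1/W$ of one of them. For a chosen point $\theta$ and $j\in\{1,2\}$, the quantity $\rho_{R_j}(\theta)^2$ is a sum of independent random variables in $[0,1]$. By \eqref{eq:hyp} its mean is at least $100\ell$. By Chernoff's inequality it is smaller than $50\ell$ with probability at most $e^{-100\ell/8}\le(2W)^{-12}$. The union of these bad events has probability at most $(2W)^{-11}<2/5$.

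So there is a choice of $R_1,R_2$ with $W(R_1\cup R_2)\le W/3$ for which no bad event occurs. By \eqref{eq:lip},
\[
\rho_{R_j}(\theta)\ge\sqrt{50\ell}-1\ge\sqrt{17\ell}\qquad\text{whenever }\|\theta\|\ge1/(12\Lambda).
\]
Since $\ell\ge\log(2\Lambda)$, both sets are good by Lemma \ref{lem:good}.
\end{proof}

\section{Proof of Theorem \ref{thm:units}}\label{sec:units}

\subsection{Many unit coefficients}
We claim that any set $R$ of $r=4\Lambda$ indices with $\lambda_i=\pm1$ is good. Property (G2) follows from the pigeonhole principle applied to two of the summands. For (G1), let $|F|\ge M/(2\Lambda)$, let $X=\sum_{i\in R}\lambda_i\cdot F$, and let $H$ be the stabilizer of $X$. Kneser's theorem \cite{Kneser} gives
\[
|X|\ge r|F+H|-(r-1)|H|.
\]
If $F$ met two cosets of $H$, then $|H|\le|F+H|/2$, and so $|X|>r|F|/2\ge M$, which is impossible. Hence $F$ lies in one coset of $H$, and $|H|\ge|F|$. As $X$ is a union of cosets of $H$, this proves the claim.

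Now take two disjoint such sets. Their total weight is $8\Lambda\le W/3$. Part (1) follows from Propositions \ref{prop:circle} and \ref{prop:transfer}.

\subsection{Three summands}
By Proposition \ref{prop:transfer} it is enough to show that
\[
\mu(A+A+m\cdot A)\ge\min(1,4\alpha)
\]
for a compact set $A\subset\T$ of measure $\alpha>0$. By \eqref{eq:raikov} we may assume that $\alpha<1/2$. The Lebesgue density theorem shows that $\mu(m^n\cdot A)\to1$ as $n\to\infty$. Let $n\ge0$ be least such that $\mu(m^{n+1}\cdot A)\ge2\alpha$, and put $N=|m|^n$. Then $\mu(N\cdot A)<2\alpha$.

For $1\le j\le N$ let $B_j$ be the set of $y$ with $|A\cap N^{-1}\{y\}|\ge j$. By \eqref{eq:fibre} we have $\sum_j\mu(B_j)=N\alpha$, so there is a $j$ with
\[
\mu(B_j)+\mu(B_{N+1-j})\ge2\alpha.
\]
Both of these sets lie in $N\cdot A$, which has measure less than $2\alpha$, so both are nonempty. Two subsets of $H_N$ whose sizes add up to more than $N$ have sumset $H_N$. Therefore
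\[
A+A+m\cdot A\supset N^{-1}\big(B_j+B_{N+1-j}+Nm\cdot A\big).
\]
By \eqref{eq:raikov}, the right side has measure at least $\min(1,2\alpha+2\alpha)$. This proves part (2). \qed

\end{document}
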